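\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\title[Logarithmic Scaling Laws for General Boundary Data]{On Logarithmic Scaling Laws for Martensitic Phase Transformations with General Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimal energy of the singularly perturbed, geometrically linear hexagonal-to-rhombic phase transformation is at most of order $\epsilon|\log\epsilon|$ on every Lipschitz domain and for \emph{every} affine boundary datum inside the convex hull of the wells. This was known for the austenite datum, where it rests on a three-fold symmetry. The bound comes from exactly stress-free microstructures of locally finite surface energy, which we obtain as resolvents of convex lattice potentials. For data outside six explicit curves we prove a matching lower bound on every piecewise $C^3$ domain, including the polygons which satisfy the Hadamard jump condition on all sides. In nonlinear elasticity we obtain the same law, on an open set of data, for every planar volume-preserving transformation with at least three variants at the transformation temperature.
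\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to determine how much energy a self-accommodating martensite needs in order to follow a prescribed macroscopic strain. Ginster, R\"uland, Tribuzio and Zwicknagl \cite{GRTZ} answered this for the hexagonal-to-rhombic transformation when the prescribed strain is that of the austenite. With $\epsilon$ denoting the surface energy parameter, they found the order $\epsilon|\log\epsilon|$ on generic domains and the order $\epsilon$ on special polygons. Their upper bounds use a stress-free star which is tied to the symmetry of that one datum. For general data, the available constructions only give powers $\epsilon^\theta$ with $\theta<1$.

We show that the logarithmic law does not depend on any symmetry of the datum. It holds throughout the interior of the convex hull of the wells. The linear law, in contrast, is exceptional: for a generic datum no piecewise smooth domain avoids the logarithm.

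\subsection{The setting}

We use the models of \cite{GRTZ}. Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain and $\epsilon\in(0,\frac12)$. We write $R_\alpha$ for the rotation by the angle $\alpha$, $J:=R_{\pi/2}$, and $d_U:=\dist(\cdot,\R^2\setminus U)$.

\subsubsection{The geometrically linearized model}
For a displacement $v$ with strain $e(v)=\frac12(\nabla v+\nabla v^t)$ let
\[
F_\epsilon(v,\Omega):=\int_\Omega\dist^2(e(v),\tilde\K)\,dx+\epsilon|D^2v|(\Omega).
\]
The wells $\tilde\K=\{e^{(1)},e^{(2)},e^{(3)}\}$ of the hexagonal-to-rhombic transformation are
\[
e^{(1)}=\frac12\begin{pmatrix}1&-\sqrt3\\-\sqrt3&-1\end{pmatrix},\quad
e^{(2)}=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
e^{(3)}=\frac12\begin{pmatrix}1&\sqrt3\\\sqrt3&-1\end{pmatrix}.
\]
They span an equilateral triangle in the plane of trace-free symmetric matrices. We denote the open triangle by $\mathcal C$. Its centre $0$ is the austenite strain. A unit vector $\nu$ is \emph{compatible} with $M\in\mathcal C$ if $J\nu\cdot(e^{(j)}-M)J\nu=0$ for some $j$. This is the Hadamard jump condition, and it holds for six directions.

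\subsubsection{The geometrically nonlinear model}
For a deformation $u$ and a finite union $\K$ of wells $SO(2)U$, $\det U>0$, let
\[
E_\epsilon(u,\Omega):=\int_\Omega\dist^2(\nabla u,\K)\,dx+\epsilon|D^2u|(\Omega).
\]

\subsection{Stress-free microstructures of locally finite surface energy}

Our first result concerns the exact differential inclusion.

\begin{thm}\label{thm:exact}
Let $M\in\mathcal C$, $v_0(x)=Mx$ and $d=d_\Omega$. There are $v\in v_0+W_0^{1,2}(\Omega;\R^2)$ and $C>0$ such that $e(v)\in\tilde\K$ almost everywhere and, for all $t\in(0,\frac12)$,
\begin{equation}\label{eq:bounds}
|v-v_0|\le Cd,\qquad
\int_{\Omega\cap\{d<t\}}|\nabla v|^2\,dx\le Ct,\qquad
|D^2v|(\{d>t\})\le C|\log t| .
\end{equation}
The same holds for every $v_0$ which is $C^2$ and satisfies $e(v_0)\in\mathcal C$ in a neighbourhood of $\overline\Omega$. In that case $d=d_{\Omega'}$, where $\Omega'$ is $\Omega$ with the lines of a sufficiently fine square grid removed.
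\end{thm}

Thus every datum in $\mathcal C$ is attained by a stress-free state with $\nabla v\in BV_{loc}(\Omega)$. This differs sharply from the nonlinear two-well problem, where such states are locally laminates \cite{DM}. After extension by $v_0$, the bounds \eqref{eq:bounds} give $\|\nabla v(\cdot+h)-\nabla v\|_{L^1(\Omega)}\le C|h|\,|\log|h||$ for small $h$. So the solutions miss $BV$ regularity up to the boundary by a single logarithm.

\subsection{The scaling law for the geometrically linear hexagonal-to-rhombic transformation}

Let $\mathcal X$ be the set of those $M\in\mathcal C$ for which
\[
|M-e^{(i)}|=|M-e^{(j)}|\ \text{ for some } i\ne j,
\qquad\text{or}\qquad
|M-e^{(j)}|=\tfrac12|e^{(1)}-e^{(2)}|\ \text{ for some } j .
\]
It consists of the three medians of the triangle and three circular arcs.

\begin{thm}\label{thm:lin}
Let $M\in\mathcal C$ and $m_\epsilon:=\inf\{F_\epsilon(v,\Omega): v=Mx \text{ on }\p\Omega\}$.
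\begin{itemize}
\item[(a)] For every bounded Lipschitz domain, $m_\epsilon\le C\epsilon|\log\epsilon|$. The same bound holds for the non-affine data $v_0$ of Theorem \ref{thm:exact}.
\item[(b)] Let $\Omega$ in addition be piecewise $C^3$. Assume that $M\notin\mathcal X$, or that $\Omega$ is not a polygon all of whose normals are compatible with $M$. Then
\[
c\,\epsilon|\log\epsilon|\le m_\epsilon\le C\epsilon|\log\epsilon| .
\]
\end{itemize}
The constants $c,C>0$ depend only on the domain and the datum.
\end{thm}

The main content is (a). For domains with an incompatible normal, the lower bound in (b) is due to \cite{GRTZ}, and (a) shows that it is sharp for all $M\in\mathcal C$. For compatible polygons there is no obstruction at any single side, and a different argument is needed. Some exceptional set is unavoidable, since $m_\epsilon\sim\epsilon$ on suitable triangles when $M=0$.

\subsection{The scaling law for geometrically nonlinear transformations}

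We next consider a volume-preserving transformation at the transformation temperature, so that $SO(2)$ is one of the wells. Every other well of determinant one contains a simple shear $Id+2\tan\alpha\,Jn\otimes n$ with $\alpha\in(0,\frac\pi2)$ and $|n|=1$. The singular values determine $\alpha$, which is therefore shared by symmetry-related variants. Distinct variants have non-parallel vectors $n$. With at least three variants we thus have
\begin{equation}\label{eq:wells}
\K\supset SO(2)\cup\bigcup_{j=1}^3SO(2)\big(Id+2\tan\alpha\,Jn_j\otimes n_j\big),
\qquad n_1,n_2,n_3\text{ pairwise non-parallel}.
\end{equation}
Examples are the hexagonal-to-rhombic, hexagonal-to-oblique and square-to-oblique transformations, with no condition on the lattice parameters other than preservation of volume. We set
\[
\mathcal G:=\Big\{R(R_\alpha+S)(R_{-\alpha}+S)^{-1}:\ R\in SO(2),\ S=\sum_{j=1}^3s_j\,Jn_j\otimes Jn_j,\ s_j>0\Big\}.
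\]

\begin{thm}\label{thm:nonlin}
Assume \eqref{eq:wells}. The set $\mathcal G$ is open in $\{\det=1\}$, and it contains $SO(2)$ if the lines $\R n_j$ meet at angles $\frac\pi3$. For $M\in\mathcal G$ the following holds.
\begin{itemize}
\item[(a)] There is a Lipschitz map $u$ with $\nabla u\in\K$ almost everywhere in $\Omega$, $u=Mx$ on $\p\Omega$, and $|D^2u|(\{d_\Omega>t\})\le C|\log t|$ for $t\in(0,\frac12)$.
\item[(b)] Suppose that $\p\Omega$ is $C^3$ near a point at which its tangent $\tau$ satisfies $|M\tau|\ne|F\tau|$ for all $F\in\K$. Then
\[
c\,\epsilon|\log\epsilon|\le\inf\{E_\epsilon(u,\Omega):u=Mx\text{ on }\p\Omega\}\le C\epsilon|\log\epsilon| .
\]
\end{itemize}
\end{thm}

If $M\notin\K$, the hypothesis in (b) excludes only finitely many directions. It then holds for every $C^3$ domain.

\subsection{Comparison with the literature and interpretation}

\subsubsection{Earlier work}
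Exact solutions for all $M\in\mathcal C$ exist by convex integration \cite{MS}. R\"uland, Zillinger and Zwicknagl \cite{RZZ1,RZZ2} constructed solutions with $\nabla v\in W^{s,p}$ for $sp$ below some $\theta_0\in(0,1)$. See \cite{DPR} for the nonlinear two-well problem and \cite{RTZ} for the link between regularity and scaling laws. For $M=0$ there is the star of \cite[Section 7]{RZZ1} and \cite{CDPRZZ}, observed in \cite{KK}, and it is asked in \cite{RZZ1} whether there are further solutions of similarly good regularity. Theorem \ref{thm:exact} provides them for every datum. Nonlinear stress-free inclusions in austenite are built in \cite{CKZ,CDPRZZ,TD}. With only two linearized variants the energy is much larger, of order $\epsilon^{2/3}$ or $\epsilon^{4/5}$ \cite{CC,CM}.

Several of our tools come from elsewhere. Dyadic refinement towards the boundary goes back to \cite{BJ}. Convexity on a triangular lattice is expressed by the rhombus inequalities familiar from the hives of Knutson and Tao \cite{KT}. The passage from a convex function to a Lipschitz map is that of Minty and Moreau \cite{Mi,Mo}. In the lower bound, the use of discrete jumps of the rotation is inspired by \cite{DM}, and the counting of short intervals on lines by the work of Cheeger, Kleiner and Naor \cite{CKN}.

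\subsubsection{Mechanism and open cases}
Let $\Phi$ be convex and piecewise affine with creases in three directions. Then the gradient of the resolvent $(Id+\p\Phi)^{-1}$ takes only five values, \emph{whatever the strengths of the creases}. A stronger crease merely produces a wider band. Within this class of maps, the exact differential inclusion thus becomes a system of linear inequalities. Inequalities leave room for cut-off functions, so the mesh can be halved without any elastic energy. This already proves Theorem \ref{thm:nonlin}. For Theorem \ref{thm:exact}, one of the five values is not admissible. We replace the corresponding creases by a pattern of austenite rhombi, generated by the Euclidean algorithm, and fill these with stars.

We do not decide between the orders $\epsilon$ and $\epsilon|\log\epsilon|$ for compatible polygons with $M\in\mathcal X$. In the nonlinear theory we treat neither the full quasiconvex hull nor the case in which the austenite well is absent.

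\subsection{Outline of the article}
Section \ref{sec:lower} contains the lower bound for compatible polygons. In Section \ref{sec:constr} we develop the construction. Theorems \ref{thm:exact}--\ref{thm:nonlin} are proved in Section \ref{sec:proofs}.

\section{Proof of the lower scaling bound in compatible polygons}\label{sec:lower}

In this section we prove the following result.

\begin{prop}\label{prop:lower}
Let $M\in\mathcal C\setminus\mathcal X$, and let $\Omega$ be a polygon all of whose normals are compatible with $M$. Then $m_\epsilon\ge c\,\epsilon|\log\epsilon|$.
\end{prop}

In suitable units, the infinitesimal rotation jumps by $\pm1$ across a twin interface. Two adjacent sides of $\Omega$ prescribe rotations which differ by a non-integer. We show that this forces a definite amount of surface energy at every dyadic scale.

\subsection{A normalization}\label{sec:norm}

We identify $\R^2$ with $\mathbb C$ and put $\sigma(H):=H_{11}-H_{22}+i(H_{12}+H_{21})$. Then $\sigma(Id)=0$, and $\sigma(a\otimes b)=ab$ is the complex product. For $g:=\frac1{2\sqrt3}Jv$ we have
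\[
2\sqrt3\,\sigma(\nabla g)=i\sigma(e(v)),\qquad 2\sqrt3\,\curl g=\dive v .
\]
A rotation of the coordinates by $\frac\pi4$ removes the factor $i$. The wells then become
\[
a_1=-\tfrac1{\sqrt3},\qquad a_2=a_1+e^{i\pi/6},\qquad a_3=a_1+e^{-i\pi/6},
\]
the vertices of an equilateral triangle with side $1$ and centre $0$. The quantity $\dist(e(v),\tilde\K)$ is comparable to $\dist(\sigma(\nabla g),\{a_1,a_2,a_3\})+|\curl g|$. In particular, $v$ is stress-free if and only if $\nabla g$ is symmetric and $\sigma(\nabla g)\in\{a_1,a_2,a_3\}$. Rotations of the plane by $\frac{2\pi}3$ permute the $a_j$ cyclically.

The datum $Mx$ becomes a linear map $g_M$ with symmetric, trace-free gradient, and $m:=\sigma(\nabla g_M)$ lies in the open triangle. A normal $\nu$ is compatible if and only if
\begin{equation}\label{eq:tnu}
a_j-m=t_\nu\,\nu^2\quad\text{for some } j \text{ and some } t_\nu\in\R .
\end{equation}
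Since $m$ is not collinear with two wells, $j$ and $t_\nu$ are unique. Moreover $|t_\nu|=|a_j-m|<1$. We claim that
\begin{equation}\label{eq:nonint}
t_\nu-t_{\nu'}\notin\Z\quad\text{if } M\notin\mathcal X\text{ and }\nu,\nu'\text{ are compatible and not parallel.}
\end{equation}
Let $j,j'$ be the corresponding indices. If $t_\nu=t_{\nu'}$, then $j\ne j'$ by \eqref{eq:tnu}, and $m$ lies on a median. If $|t_\nu-t_{\nu'}|=1$, then $|a_j-m|+|a_{j'}-m|=1$. The strict triangle inequality forces $j=j'$, so $|a_j-m|=\frac12$. In both cases $M\in\mathcal X$.

\subsection{Local estimates}

Let $F_\epsilon(v,\Omega)<\infty$. For $s\in(\frac18,\frac14)$ define $\chi:=a_j$ on $\{|\sigma(\nabla g)-a_j|<s\}$ for $j=2,3$, and $\chi:=a_1$ elsewhere. Put $f:=|\sigma(\nabla g)-\chi|+|\curl g|$. By the coarea formula we can choose $s$ such that
\begin{equation}\label{eq:chi}
\|f\|_{L^2(\Omega)}^2+\epsilon|D\chi|(\Omega)\le CF_\epsilon(v,\Omega).
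\end{equation}

For $e\in S^1$ and almost every $y$, let $l_e(y)$ be the length of the maximal segment in $\Omega$ through $y$, parallel to $e$, on which $\chi$ is essentially constant. On each line, the integral of $1/l_e$ is the number of such segments. Slicing therefore gives $\int_\Omega l_e^{-1}\le C(|D\chi|(\Omega)+1)$. Let $\mu_\ell(y)\in[0,1]$ be the proportion of directions $e$ with $l_e(y)\le20\ell$. Summing a geometric series, we find
\begin{equation}\label{eq:carleson}
\sum_{\ell\in2^{\Z}}\frac1\ell\int_\Omega\mu_\ell\,dy\le C\big(|D\chi|(\Omega)+1\big).
\end{equation}
For $B\subset\Omega$ we define the scale-invariant quantity
\[
\beta_\ell(B):=\ell^{-2}\int_B\mu_\ell\,dy+\ell^{-1}\|f\|_{L^2(B)} .
\]
Finally, let $r:=\frac1{100}$, let $\bar g$ be the convolution of $g$ with a radial mollifier of radius $r\ell$, and let $\omega_\ell:=\dive\bar g$. This is the averaged rotation.

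\begin{lem}\label{lem:int}
For every disc $B=B_\ell(x)\subset\Omega$ there are a line $\Lambda$ and $\omega_B\in\R$ such that
\[
\dist(\omega_\ell(y)-\omega_B,\Z)\le C\beta_\ell(B)\qquad\text{for all } y\in B_{\ell/2}(x)\text{ with }\dist(y,\Lambda)>3r\ell .
\]
The constant is universal.
\end{lem}

\begin{proof}
We may assume that $B=B_1(0)$ and that $\beta:=\beta_1(B)$ is below a small universal constant, since otherwise the claim is trivial.

\emph{Step 1: compactness.} We show that $|B\cap\{\chi\ne\chi_0\}|<\frac14|B_r|$ for a function $\chi_0$ of one of two types. Either it is a constant $a_j$, or it equals wells $a^\pm$ on the two sides of a line $\Lambda$ whose unit normal $n$ satisfies $a^+-a^-=\pm n^2$.

Consider a sequence with $\beta\to0$. A chord of $B$ meets at most two maximal segments longer than $20$. Hence, for $0<s<1$,
\[
\int_{S^1}\int_{B_{1-s}}|\chi(y+se)-\chi(y)|\,dy\,de\le C(s+\beta),
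\]
and a subsequence converges in $L^1(B)$ to some $\chi_0$. If the phase at $y$ differs from the phases at two points $y+se$ and $y-s'e$ of $B$, where $s,s'>0$, then $l_e(y)\le2$. For $\chi_0$ this therefore happens only on a null set of $(y,e,s,s')$.

It follows that the complement in $B$ of each phase of $\chi_0$ is convex, up to null sets. Each phase is the intersection of the other two complements, so it is convex too. Thus each phase is the intersection of $B$ with a half-plane. Three such sets of positive measure cannot partition a disc. Hence $\chi_0$ is constant or has a single straight interface.

By Korn's inequality, the maps $g$ converge up to maps $x\mapsto tx+b$. The gradient of the limit is symmetric, constant in each phase, and mapped to $\chi_0$ by $\sigma$. Its jump has the form $t\,n\otimes n$. So $a^+-a^-=tn^2$, and $|t|=1$.

\emph{Step 2: a linear bound for the minority phases.} Suppose that $y\in B_{0.9}$ and $\mu_1(y)<\frac12$. For more than half of all directions, one of the two corresponding radii of $B_r(y)$ lies in the phase of $y$. This phase therefore fills at least a quarter of $B_r(y)$. By Step 1, $\chi(y)$ is then one of the values of $\chi_0$, and $\chi(y)=\chi_0(y)$ if $\dist(y,\Lambda)>r$. The remaining points of $B_{0.9}$ have measure at most $2\beta$.

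\emph{Step 3: conclusion.} Rotate so that $\Lambda$ is horizontal, which gives $a^+-a^-=\pm1$. If $\chi_0$ is constant, let $\Lambda$ be any horizontal line. In both cases $\operatorname{Im}\chi_0$ is constant. By Step 2, both $\p_1g_2$ and $\p_2g_1$ are within $C\beta$ of a constant in $L^1(B_{0.9})$. Hence
\[
|\nabla\p_1\bar g_2|+|\nabla\p_2\bar g_1|\le C\beta\quad\text{in } B_{0.8}.
\]
Likewise, $\p_1\bar g_1-\p_2\bar g_2-\operatorname{Re}\chi_0$ and its gradient are bounded by $C\beta$ in $B_{0.8}\cap\{\dist(\cdot,\Lambda)>2r\}$. Thus $|\p_2\p_1\bar g_1|\le C\beta$ in all of $B_{0.8}$, and $|\p_1\p_1\bar g_1|\le C\beta$ off this horizontal strip. So $\p_1\bar g_1$ is within $C\beta$ of a constant $c_1$ on $(-\frac12,\frac12)^2$. Off the strip we obtain $|\omega_1-2c_1+\operatorname{Re}\chi_0|\le C\beta$. The claim follows because the values of $\operatorname{Re}\chi_0$ differ by an integer.
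\end{proof}

\begin{lem}\label{lem:bdry}
Let $g=g_M$ on $\p\Omega$. Suppose that $z\in\p\Omega$ and that $\Omega\cap B_{10\ell}(z)$ is a half-disc with compatible inner normal $\nu$. For every $\delta>0$ there is $\beta_*=\beta_*(\delta,M)>0$ such that $\beta_\ell(\Omega\cap B_{3\ell}(z))\le\beta_*$ implies $|\omega_\ell-t_\nu|\le\delta$ on $B_{\ell/2}(z+\ell\nu)$.
\end{lem}

\begin{proof}
Let $\ell=1$, $z=0$ and $B^+:=\Omega\cap B_3$. Consider a sequence with $\beta:=\beta_1(B^+)\to0$. Let $y,y'\in B^+$ be such that the direction $e$ of $y'-y$ makes an angle less than $\frac\pi4$ with $\nu$. The ray from $y$ in direction $-e$ leaves $\Omega$ within distance $5$. So $\chi(y')\ne\chi(y)$ implies $l_e(y)\le20$, and such pairs have measure at most $C\beta$.

The weak limits $\rho_j$ of the indicator functions of the phases therefore satisfy $\rho_i(y)\rho_j(y')=0$ for $i\ne j$ and almost all pairs in this cone of directions. Since $\sum_j\rho_j=1$, the vector $\rho$ is the same coordinate vector at $y$ and at $y'$. Hence $\rho$ is locally constant, and $\chi\to a_j$ in $L^2(B^+)$ for one $j$.

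By Korn's inequality with zero boundary values, $g-g_M$ converges in $W^{1,2}(B^+)$. The limit is affine, has a symmetric gradient, and vanishes on the diameter. Its gradient is thus $t\,\nu\otimes\nu$ with $t\nu^2=a_j-m$. So $t=t_\nu$, and $\omega_1\to t_\nu$ uniformly on $B_{1/2}(\nu)$.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Since $m_\epsilon$ is monotone in $\epsilon$, we may assume that $\epsilon$ is small. We may also assume that $F_\epsilon(v,\Omega)\le\epsilon|\log\epsilon|$. Choose a convex corner of $\Omega$, and let $\nu,\nu'$ be the inner normals of its sides. By \eqref{eq:nonint}, $\delta:=\frac14\dist(t_\nu-t_{\nu'},\Z)$ is positive. Fix a small $s_0>0$, and let $\ell\le\ell_0$, where $\ell_0$ is much smaller than $s_0$.

For $s\in[s_0,2s_0]\cap\ell\Z$, let $z,z'$ be the points on the two sides at distance $s$ from the corner. Join $x_0:=z+\ell\nu$ to $x_k:=z'+\ell\nu'$ by equally spaced collinear points $x_i$, with spacing in $[\frac\ell8,\frac\ell4]$. The discs $B^i:=B_\ell(x_i)$ lie in $\Omega$. The set $B_{\ell/2}(x_i)\cap B_{\ell/2}(x_{i+1})$ is not covered by two strips of width $6r\ell$. Hence Lemma \ref{lem:int} gives
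\[
\dist(\omega_{B^i}-\omega_{B^{i+1}},\Z)\le C\big(\beta_\ell(B^i)+\beta_\ell(B^{i+1})\big).
\]
By Lemma \ref{lem:bdry}, either one of the half-discs at $z$ and $z'$ has $\beta_\ell>\beta_*$, or $4\delta\le2\delta+C\sum_i\beta_\ell(B^i)$. In both cases the sum of $\beta_\ell$ over the chain, including the two half-discs, is at least some $c>0$.

There are at least $c/\ell$ chains. Together they contain at most $C\ell^{-2}$ sets, with bounded overlap. Summing and using the Cauchy--Schwarz inequality, we get
\[
c\le\frac1\ell\int_\Omega\mu_\ell\,dy+\frac1\ell\|f\|_{L^2(\Omega)} .
\]
By \eqref{eq:chi}, the last term is at most $c/2$ if $\ell\ge\epsilon^{1/4}$. We sum over dyadic $\ell\in[\epsilon^{1/4},\ell_0]$. Then \eqref{eq:carleson} yields $|D\chi|(\Omega)\ge c|\log\epsilon|$, and \eqref{eq:chi} concludes the proof.
\end{proof}

\section{Construction of microstructures from convex potentials}\label{sec:constr}

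A \emph{graded partition} of a bounded open set $U$ is a locally finite cover of $U$ by closed convex polygons with disjoint interiors, called cells, with two properties. There are finitely many shapes up to translation and dilation, and $C^{-1}\diam P\le d_U\le C\diam P$ on each cell $P$. The \emph{vertices} are the corners of the cells. The \emph{edges} are the open segments into which the vertices cut the sides. Neighbouring cells have comparable sizes, so each cell contains a bounded number of edges and vertices.

\subsection{Refining a convex lattice function}

\begin{lem}\label{lem:refine}
Let $q\in C^2(\R^2)$ have a bounded Hessian, and suppose that for some $c_0>0$
\begin{equation}\label{eq:cone}
\p_{12}q\ge c_0,\qquad\p_{11}q-\p_{12}q\ge c_0,\qquad\p_{22}q-\p_{12}q\ge c_0 .
\end{equation}
Let $0<\delta\le c_0/100$, and let $U$ be bounded and open. Then there are a graded partition of $U$ into dyadic squares and a locally convex $\Phi:U\to\R$ with $|\Phi-q|\le Cd_U^2$, such that on each square $Q=z+[0,h]^2$
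\begin{equation}\label{eq:cell}
\Phi(z+\xi)=(\text{affine})+\lambda_Q\,h\,(\xi_1+\xi_2-h)_+,\qquad
\lambda_Q\in\delta\Z,\quad 0\le\lambda_Q\le3\sup\p_{12}q .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: uniform meshes.} Let $h_k:=2^{-k}$ for $k\in\Z$. Let $\mathcal T_k$ be the triangulation with nodes $h_k\Z^2$ and edge directions $e_1$, $e_2$, $e_1-e_2$. For an edge $E$ of $\mathcal T_k$ with endpoints $a,b$ and opposite nodes $a',b'$, put
\[
\kappa_E(\phi):=h_k^{-2}\big(\phi(a')+\phi(b')-\phi(a)-\phi(b)\big).
\]
A continuous function which is affine on the triangles is convex if and only if all $\kappa_E$ are non-negative. The number $\kappa_E(q)$ is an average of one of the three expressions in \eqref{eq:cone}. For diagonal edges it is an average of $\p_{12}q$.

Let $q_k$ be the piecewise affine function on $\mathcal T_k$ whose nodal values are those of $q$, rounded down to $\delta h_k^2\Z$. Then $|\kappa_E(q_k)-\kappa_E(q)|\le2\delta$ and $|q_k-q|\le Ch_k^2$.

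\emph{Step 2: passing from $q_k$ to $q_{k+1}$.} Let $h:=h_{k+1}$. Call an edge $E$ of $\mathcal T_{k+1}$ \emph{old} if it is half of an edge $E'$ of $\mathcal T_k$, and \emph{new} otherwise. We have $\kappa_E(q_k)=2\kappa_{E'}(q_k)$ for old edges and $\kappa_E(q_k)=0$ for new ones. Exactly one of the four nodes which enter $\kappa_E$ belongs to $\mathcal T_k$. It is an endpoint if $E$ is old, and an opposite node if $E$ is new.

Let $N\ge100$ be large and $d_k:=d_U/(Nh_k)$. Let $\eta$ equal $1$ where $d_k\le1.4$, equal $0$ where $d_k\ge1.6$, and be affine in $d_k$ in between. Let $V$ be the set of nodes of $\mathcal T_k$ at which $1.3\le d_k\le1.7$. We define a piecewise affine function on $\mathcal T_{k+1}$ by the nodal values
\[
\Phi_k:=q_k+\big\lfloor\eta\,(q_{k+1}-q_k)\big\rfloor+10\,\delta h^2\,\mathbf 1_V ,
\]
where $\lfloor\cdot\rfloor$ rounds down to $\delta h^2\Z$. Both $q_k$ and $q_{k+1}$ take values in $\delta h^2\Z$ at the nodes of $\mathcal T_{k+1}$. Hence so does $\Phi_k$, and $\kappa_E(\Phi_k)\in\delta\Z$.

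Let $\eta_E$ be the value of $\eta$ at one of the four nodes of $E$. Then
\[
\kappa_E(\Phi_k)=(1-\eta_E)\kappa_E(q_k)+\eta_E\kappa_E(q_{k+1})+\mathrm{err}_E+10\,\delta h^2\kappa_E(\mathbf 1_V).
\]
Here $|\mathrm{err}_E|\le2\delta+C/N\le3\delta$, once $N$ is fixed large enough, independently of $k$. Moreover, $\mathrm{err}_E=0$ if $\eta$ is identically $0$ or identically $1$ on the four nodes.

For an old edge we get $\kappa_E(\Phi_k)\ge c_0-15\delta>0$. For a new edge, all terms except $\mathrm{err}_E$ are non-negative. If $\mathrm{err}_E\ne0$, the opposite node in $\mathcal T_k$ belongs to $V$, and the last term equals $10\delta$. Hence $\Phi_k$ is convex. On diagonal edges we also have
\[
\kappa_E(\Phi_k)\le2\sup\p_{12}q+17\delta\le3\sup\p_{12}q .
\]

\emph{Step 3: gluing.} We have $\Phi_k=q_{k+1}$ on $\{d_k<1.2\}$ and $\Phi_k=q_k$ on $\{d_k>1.8\}$. Thus $\Phi_k=\Phi_{k-1}$ on $\{1.8<d_k<2.4\}$. Setting $\Phi:=\Phi_k$ on $\{0.9<d_k<2.4\}$ therefore defines a locally convex function on $U$, and $|\Phi-q|\le Cd_U^2$.

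The maximal dyadic squares on which $d_U$ is at least $2N$ times the side length form a graded partition. On such a square of side $h_{k+1}$ we have $1\le d_k<2.4$, so $\Phi=\Phi_k$ there. This gives \eqref{eq:cell}, with $\lambda_Q=\kappa_E(\Phi_k)$ for the diagonal $E$ of $Q$.
\end{proof}

\subsection{Spreading the diagonal creases}

For the linearized problem we replace each diagonal crease by a mixed derivative which takes only two values. The following pattern does this without destroying convexity in the coordinate directions.

\begin{lem}\label{lem:euclid}
For integers $0\le j\le L$ with $L\ge1$ there is a union $Z\subset[0,L]^2$ of unit lattice squares such that
\[
P(x,y):=|Z\cap([0,x]\times[0,y])|
\]
is convex in each variable on $[0,L]^2$, and $P(x,L)=jx$, $P(L,y)=jy$.
\end{lem}

\begin{proof}
We use induction on $L$. The cases $j=0$ and $j=L$ are trivial.

Let $0<j\le L/2$. Take the block $[0,j]\times[L-j,L]$, together with the set for $(j,L-j)$ translated into $[j,L]\times[0,L-j]$. All rows and columns of this set have length $j$. The derivative $\p_xP(x,y)$ is the length of the part of the column at $x$ below the height $y$. For $x<j$ it equals $(y-L+j)_+\le j$. For $x>j$ it is non-negative and non-decreasing in $x$, and it equals $j$ when $y\ge L-j$. So $P$ is convex in $x$. Similarly, for $y<L-j$ the derivative $\p_yP$ is non-decreasing in $y$ and at most $\min\{x,j\}$. For $y>L-j$ it equals $\min\{x,j\}$. So $P$ is convex in $y$.

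Let $j>L/2$, and let $Z',P'$ belong to $(L-j,L)$. Take for $Z$ the complement of the image of $Z'$ under $x\mapsto L-x$. Then $P(x,y)=xy-(L-j)y+P'(L-x,y)$, which has the required properties.
\end{proof}

\begin{prop}\label{prop:spread}
Let $q$ and $U$ be as in Lemma \ref{lem:refine}, and let $\lambda_*\ge3\sup\p_{12}q$. There are a graded partition of $U$ into axis-parallel squares and a continuous $\Psi:U\to\R$ with $|\Psi-q|\le Cd_U^2$ such that:
\begin{itemize}
\item[(i)] on each square, $\Psi=(\text{affine})+\lambda\,\xi_1\xi_2$ with $\lambda\in\{0,\lambda_*\}$;
\item[(ii)] as distributions on $U$, $\p_{11}\Psi\ge0$, $\p_{22}\Psi\ge0$, and $\p_{12}\Psi$ is the piecewise constant function $\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:refine} with $\delta=\lambda_*/L$ for a large integer $L$. On each square $Q$ we have $\lambda_Q=j\delta$ with $0\le j\le L$. In \eqref{eq:cell} we replace
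\[
\lambda_Qh(\xi_1+\xi_2-h)_+\qquad\text{by}\qquad\lambda_*(h/L)^2P(L\xi/h).
\]
The two functions agree on $\p Q$ and differ by at most $\lambda_*h^2$. So the resulting function $\Psi$ is continuous, and $|\Psi-q|\le Cd_U^2$. It satisfies (i) on the $L^2$ subsquares of each $Q$.

The $\xi_1$-derivative of the old term is $0$ at the left side of $Q$ and $\lambda_Qh$ at the right side. That of the new term lies in $[0,\lambda_Qh]$. Hence the jumps of $\p_1\Psi$ across the vertical sides of the squares $Q$ are at least those of $\p_1\Phi$, which are non-negative. Together with Lemma \ref{lem:euclid} this gives $\p_{11}\Psi\ge0$. The same argument gives $\p_{22}\Psi\ge0$. Finally, $\p_1\Psi$ does not jump across horizontal edges, so $\p_2\p_1\Psi=\lambda$.
\end{proof}

\subsection{From potentials to piecewise affine maps}

Let $O\subset\R^2$ be bounded and open, with
\begin{equation}\label{eq:layer}
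|O\cap\{d_O<t\}|\le Ct\qquad\text{for all } t>0 .
\end{equation}
This holds for Lipschitz domains and for their intersections with squares. It is preserved by bi-Lipschitz maps of the plane.

\begin{prop}\label{prop:resolvent}
Let $A\in\R^{2\times2}$ and $c>0$. Let $q\in C^2(\R^2)$ have a bounded Hessian with $A^{sym}+\nabla^2q\ge c\,Id$. Let $g_0$ be the inverse of the bi-Lipschitz map $p\mapsto Ap+\nabla q(p)$, and let $U:=g_0(O)$. Suppose that $\Psi\in C(U)$ satisfies
\[
|\Psi-q|\le Cd_U^2,\qquad A^{sym}+D^2\Psi\ge c\,Id\quad\text{as distributions on } U .
\]
Suppose also that, for some graded partition of $U$, the function $\Psi$ is a polynomial of degree at most two on each cell and is affine along each edge. Then there is a Lipschitz map $g:\R^2\to\R^2$ with $|g-g_0|\le Cd_O$ and the following properties.
\begin{itemize}
\item[(i)] The preimages under $g$ of the open cells, the edges and the vertices form a locally finite partition of $O$ into convex sets $Y$. We have $\diam Y\le Cd_O$ on $Y$, and
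\[
\sum_{Y\cap\{d_O>t\}\ne\emptyset}\diam Y\le C|\log t|\qquad\text{for } t\in(0,\tfrac12).
\]
\item[(ii)] On each $Y$, the map $g$ coincides with an affine map. Its gradient is
\[
(A+\nabla^2\Psi)^{-1}\ \text{ for a cell},\qquad
\frac{n\otimes n}{n\cdot An}\ \text{ for an edge parallel to } n,\qquad
0\ \text{ for a vertex}.
\]
\end{itemize}
In particular, $|D^2g|(\{d_O>t\})\le C|\log t|$.
\end{prop}

\begin{proof}
\emph{Step 1: definition of $g$.} Extend $\Psi$ by $q$, and put $\Theta:=\Psi+\frac12p\cdot Ap$ and $\Theta_0:=q+\frac12p\cdot Ap$. Consider a line. On each component of its intersection with $U$, the function $\Theta-\frac c2|p|^2$ is convex. At the endpoints it agrees to first order with the convex function $\Theta_0-\frac c2|p|^2$. Replacing the latter by the former on finitely many components preserves convexity. Passing to the limit, we see that $\Theta-\frac c2|p|^2$ is convex on $\R^2$.

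The set-valued map $\mathcal A(p):=\p\Theta(p)+A^{skew}p$ is therefore maximal monotone and strongly monotone. By Minty's theorem \cite{Mi} such a map is onto, and its inverse $g:\R^2\to\R^2$ is single-valued and Lipschitz.

\emph{Step 2: comparison with $g_0$.} For $p\notin U$ we have $|\Theta-\Theta_0|\le C|\cdot-p|^2$, so $\mathcal A(p)=\{g_0^{-1}(p)\}$. Hence $g=g_0$ outside $O$ and $g^{-1}(U)=O$. Since $g$ is Lipschitz, $d_U\circ g\le Cd_O$.

Let $p\in U$, $s:=d_U(p)$ and $y\in\p\Theta(p)$. For every unit vector $e$,
\[
s\,y\cdot e\le\Theta(p+se)-\Theta(p)\le s\,\nabla\Theta_0(p)\cdot e+Cs^2 .
\]
Thus $|y-\nabla\Theta_0(p)|\le Cs$, which means that
\begin{equation}\label{eq:close}
|x-g_0^{-1}(g(x))|\le Cd_U(g(x))\qquad\text{for } x\in O .
\end{equation}
It follows that $d_O$ and $d_U\circ g$ are comparable, and that $|g-g_0|\le Cd_O$.

\emph{Step 3: the pieces.} On an open cell, $\mathcal A$ is affine with gradient $A+\nabla^2\Psi$. At a vertex $p$, the set $\mathcal A(p)$ is convex, and $g$ is constant on it.

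For $p=p_0+tn$ in an edge, $\mathcal A(p)$ is a segment orthogonal to $n$. Its endpoints are given by the two adjacent cells. They are affine in $t$ and, by convexity, do not change their order. So the union of these segments is a possibly degenerate trapezoid. Since $\Psi$ is affine along the edge, $x\in\mathcal A(p)$ implies $n\cdot x=t\,n\cdot An+\text{const}$, and $n\cdot An>0$. Solving for $t$ completes the proof of (ii).

The bound on $\diam Y$ follows from \eqref{eq:close}. By \eqref{eq:layer} for $U$, at most $C/s$ cells, edges and vertices meet $\{s<d_U\le2s\}$. So each dyadic value of $s$ contributes at most $C$ to the sum in (i). The last assertion holds because a convex set has perimeter at most $\pi$ times its diameter.
\end{proof}

\section{Proofs of Theorems \ref{thm:exact}, \ref{thm:lin} and \ref{thm:nonlin}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:exact}}

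We work in the normalization of Section \ref{sec:norm}. We first record the known star \cite{RZZ1,CDPRZZ} in these variables.

\begin{lem}\label{lem:star}
Let $\Delta$ be an equilateral triangle with a vertical side. There is $z_\Delta\in W^{1,2}(\R^2;\R^2)$, vanishing outside $\Delta$, such that $\nabla z_\Delta$ is symmetric and $\sigma(\nabla z_\Delta)\in\{a_1,a_2,a_3\}$ almost everywhere in $\Delta$. Moreover,
\[
\|z_\Delta\|_{L^\infty}+\|\nabla z_\Delta\|_{L^2}+|D^2z_\Delta|(\R^2)\le C\diam\Delta .
\]
\end{lem}

\begin{proof}
The rescaling $z\mapsto\rho z(\cdot/\rho)$ preserves the values of the gradient for every real $\rho\ne0$. We may therefore take $\Delta=\conv\{(2,0),(-1,\pm\sqrt3)\}$. Let $\gamma:=2-\sqrt3$. The ring between $\Delta$ and $-\gamma\Delta$ is the union of the triangles
\[
T'=\conv\{(-1,\pm\sqrt3),(-2\gamma,0)\},\qquad T''=\conv\{(2,0),(\gamma,\pm\sqrt3\gamma)\}
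\]
and their rotations by $\pm\frac{2\pi}3$. Let $z=0$ outside $\Delta$ and $z=x/2$ on $-\gamma\Delta$, and interpolate affinely on the six triangles. Then
\[
z=-\tfrac1{\sqrt3}(x_1+1)e_1\ \text{ on } T',\qquad
z=\tfrac x2-\tfrac1{\sqrt3}(x_1-\gamma)e_1\ \text{ on } T'' .
\]
Both gradients are symmetric with $\sigma=a_1$. The rotated triangles carry $a_2$ and $a_3$. Put $z_\Delta(x):=\sum_{k\ge0}(-\gamma)^kz((-\gamma)^{-k}x)$. On the $k$-th ring, the earlier terms only add $\frac k2Id$ to the gradient, and the later terms vanish. The estimates follow by summing geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Step 1: the five gradients.} Let $n_\pm:=e^{\pm i\pi/12}$, so that $\sigma(n_+\otimes n_+)=a_2-a_1$ and $\sigma(n_-\otimes n_-)=a_3-a_1$. We use the coordinates $p=T\xi:=\xi_1n_+-\xi_2n_-$. If a function of $p$ has the Hessian $S$ with respect to $\xi$, then the inverse of $Id$ plus its Hessian with respect to $p$ is
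\[
H(S):=T(T^tT+S)^{-1}T^t,\qquad
T^tT=\begin{pmatrix}1&-\frac{\sqrt3}2\\-\frac{\sqrt3}2&1\end{pmatrix}.
\]
Write $S_{12}=\frac{\sqrt3}2(1-b)$ and $D:=(1+S_{11})(1+S_{22})-\frac34b^2$. Then
\[
D\,H(S)=(1+S_{22})\,n_+\otimes n_++(1+S_{11})\,n_-\otimes n_--\tfrac{\sqrt3}2b\,(n_+\otimes n_-+n_-\otimes n_+).
\]
Since $n_+n_-=1$ and $n_+^2+n_-^2=\sqrt3$, we obtain
\begin{equation}\label{eq:sigmaH}
\sigma(H(S))=\frac{1+S_{22}-b}{D}\,(a_2-a_1)+\frac{1+S_{11}-b}{D}\,(a_3-a_1).
\end{equation}
Let $\lambda_*:=1-\frac{\sqrt3}2$. For $S_{11}=S_{22}=0$ and $S_{12}=\lambda_*$ we have $\frac{\sqrt3}2b=\sqrt3-1$ and $D=2\sqrt3-3$. In this case $H(S)$ equals
\[
H_*:=\diag\big(\tfrac12+\tfrac1{\sqrt3},\tfrac12\big),\qquad\text{and}\qquad a_1+\sigma(H_*)=0 .
\]
Therefore $H\mapsto a_1+\sigma(H)$ maps
\begin{equation}\label{eq:five}
Id,\ \ 0,\ \ n_+\otimes n_+,\ \ n_-\otimes n_-,\ \ H_*
\qquad\text{to}\qquad a_1,\ \ a_1,\ \ a_2,\ \ a_3,\ \ 0 .
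\end{equation}

\emph{Step 2: matching the datum.} Write $m=\sum_j\theta_ja_j$ with $\theta_j>0$ and $\sum_j\theta_j=1$. After a rotation we may assume that $\theta_1\ge\theta_2,\theta_3$. For $b\in(0,1)$ consider
\[
\psi(D):=(b+\theta_2D)(b+\theta_3D)-\tfrac34b^2-D
=\theta_2\theta_3D^2-(1-b+b\theta_1)D+\tfrac14b^2 .
\]
This is positive on $[0,b^2/4]$. Since $\theta_2\theta_3\le\theta_1^2$, we have $\psi(\frac b{2\theta_1})\le-\frac{b(1-b)}{2\theta_1}<0$. So $\psi$ has a root $D>b^2/4$. Define
\[
S_{11}:=\theta_3D-(1-b),\qquad S_{22}:=\theta_2D-(1-b),\qquad S_{12}:=\tfrac{\sqrt3}2(1-b).
\]
The equation $\psi(D)=0$ says that $D$ is the number associated with $S$ in Step 1. Hence \eqref{eq:sigmaH} gives $\sigma(H(S))=m-a_1$. We fix $b$ so close to $1$ that
\begin{equation}\label{eq:S}
0<S_{12}<\min\{S_{11},S_{22},\lambda_*/3\}.
\end{equation}
The matrix $H_0:=\nabla g_M-H(S)$ is symmetric, and $\sigma(H_0)=a_1$.

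\emph{Step 3: a solution with austenite inclusions.} Let $O:=\Omega$, $A:=Id$ and $q:=\frac12\xi\cdot S\xi$. In the notation of Proposition \ref{prop:resolvent} we then have $g_0(x)=H(S)x$. By \eqref{eq:S} we can apply Proposition \ref{prop:spread} in the variable $\xi$, on the set $T^{-1}U$. The resulting function satisfies
\[
T^tT+D^2_\xi\Psi\ge\begin{pmatrix}1&\lambda-\frac{\sqrt3}2\\\lambda-\frac{\sqrt3}2&1\end{pmatrix}\ge\big(1-\tfrac{\sqrt3}2\big)Id .
\]
As a function of $p$, it is affine along the edges, and these are parallel to $n_+$ or $n_-$. Proposition \ref{prop:resolvent} thus yields a map $g$ whose gradient in $O$ takes only the five values in \eqref{eq:five}. The map $\hat g:=g+H_0x$ has a symmetric gradient, and $|\hat g-g_M|\le Cd_O$. It is stress-free except on the pieces $Y$ where $\nabla g=H_*$. On those pieces $\sigma(\nabla\hat g)=0$.

\emph{Step 4: filling the inclusions.} Such a piece is the preimage of a cell spanned by $hn_+$ and $hn_-$, for some $h>0$. It is therefore a parallelogram spanned by $hH_*^{-1}n_\pm$. These two vectors have the same length, and their slopes are
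\[
\pm\big(1+\tfrac2{\sqrt3}\big)\tan\tfrac\pi{12}=\pm\tfrac1{\sqrt3}.
\]
So the piece consists of two equilateral triangles with a common vertical side. We add to $\hat g$ the map $z_\Delta$ of Lemma \ref{lem:star} for each of these triangles. The result is stress-free almost everywhere in $O$.

By Proposition \ref{prop:resolvent}(i), the added maps are bounded by $Cd_O$, and they contribute at most $C|\log t|$ to the total variation of the gradient on $\{d_O>t\}$. Every triangle which meets $\{d_O<t\}$ lies in $\{d_O<Ct\}$, and $\|\nabla z_\Delta\|_{L^2}^2\le C|\Delta|$. Together with \eqref{eq:layer}, this proves \eqref{eq:bounds}. These bounds also show that $v-v_0\in W^{1,2}_0(O)$.

\emph{Step 5: non-affine data.} Let $\tilde g$ be the normalized form of $v_0$. Its gradient is symmetric. Fix $x_0\in\overline\Omega$, choose $S$ as in Step 2 for $m=\sigma(\nabla\tilde g(x_0))$, and put $H_0:=\nabla\tilde g(x_0)-H(S)$. Near $x_0$ we can write $\tilde g-H_0x=\nabla w$, where $\nabla^2w(x_0)=H(S)$ is positive definite.

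We cut off the remainder in the second order Taylor expansion of $w$ at $x_0$. This gives $w\in C^2(\R^2)$, unchanged on a small disc around $x_0$, with $\nabla^2w$ uniformly as close to $H(S)$ as we wish. Let $w^*$ be its Legendre transform and $q:=w^*-\frac12|p|^2$. Then $g_0=\nabla w$, and $\nabla_\xi^2q$ is uniformly close to $S$. The inequalities \eqref{eq:S} are strict. So Steps 3 and 4 apply to this $q$, with $\tilde g$ in place of $g_M$, on every open subset $O$ of the disc which satisfies \eqref{eq:layer}.

By compactness, each square of a fine enough grid which meets $\Omega$ lies in one of these discs. We carry out the construction on the intersection of $\Omega$ with each open square. There are finitely many of them, and \eqref{eq:bounds} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

We use the following case of \cite[Theorems 1 and 2]{GRTZ}, which holds for arbitrary compact sets of wells.

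\begin{prop}[\cite{GRTZ}]\label{prop:GRTZ}
Let $\Gamma\subset\p\Omega$ be a relatively open $C^3$ arc with unit tangent $\tau$.
\begin{itemize}
\item[(i)] If $|\tau\cdot K\tau|$ is bounded away from zero on $\Gamma$ for $K\in\tilde\K$, then $F_\epsilon(v,\Omega)\ge c\,\epsilon|\log\epsilon|$ whenever $v=0$ on $\Gamma$.
\item[(ii)] If $|K\tau-\tau|$ is bounded away from zero on $\Gamma$ for $K\in\K$, then $E_\epsilon(u,\Omega)\ge c\,\epsilon|\log\epsilon|$ whenever $u=x$ on $\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
\emph{Step 1: the lower bound.} Suppose that the normal is incompatible at some regular boundary point. Then Proposition \ref{prop:GRTZ}(i) applies on a short arc around it, to the displacement $v-Mx$ and the wells $\tilde\K-M$. Otherwise the normal takes finitely many values, so it is constant on each $C^3$ arc. Then $\Omega$ is a compatible polygon, $M\notin\mathcal X$ by assumption, and Proposition \ref{prop:lower} applies.

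\emph{Step 2: the upper bound.} Let $v$ and $d$ be as in Theorem \ref{thm:exact}. Choose a smooth $\eta$ with values in $[0,1]$ such that $\eta=0$ on $\{d\le\epsilon\}$, $\eta=1$ on $\{d\ge3\epsilon\}$, and $|\nabla^k\eta|\le C\epsilon^{-k}$ for $k=1,2$. Put $v_\epsilon:=v_0+\eta(v-v_0)$. This map is stress-free outside $\Omega_\epsilon:=\Omega\cap\{d<3\epsilon\}$, and $|\Omega_\epsilon|\le C\epsilon$. By \eqref{eq:bounds}, its elastic energy is at most $C\epsilon$, and
\[
|D^2v_\epsilon|(\Omega)\le C+|D^2v|(\{d>\epsilon\})+C\int_{\Omega_\epsilon}\Big(\frac{|\nabla(v-v_0)|}{\epsilon}+\frac{|v-v_0|}{\epsilon^2}\Big)dx\le C|\log\epsilon| .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlin}}

Here Lemma \ref{lem:refine} can be used directly, and no stars are needed.

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
\emph{Step 1: the set $\mathcal G$.} Since $R_\alpha-R_{-\alpha}=2\sin\alpha\,J$, we have
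\[
M(S):=(R_\alpha+S)(R_{-\alpha}+S)^{-1}=Id+2\sin\alpha\,J(R_{-\alpha}+S)^{-1}.
\]
The matrices $R_{\pm\alpha}+S$ are transposes of each other, so $\det M(S)=1$. The admissible $S$ form an open set of symmetric matrices, on which $S\mapsto M(S)$ is continuous and injective. By invariance of domain, $\mathcal G$ is open in $\{\det=1\}$. If the three lines meet at angles $\frac\pi3$, then $S=Id$ is admissible, and $M(Id)$ is a rotation.

\emph{Step 2: proof of (a).} By frame indifference we may assume that $M=M(S)$. Let $A:=R_{-\alpha}$, $q:=\frac12p\cdot Sp$ and $O:=\Omega$, so that $g_0(x)=(R_{-\alpha}+S)^{-1}x$. Choose an invertible $T$ which maps $e_1$, $e_2$, $e_1-e_2$ to multiples of $n_1$, $n_2$, $n_3$. Then
\[
q(T\xi)=c_1\xi_2^2+c_2\xi_1^2+c_3(\xi_1+\xi_2)^2\qquad\text{with } c_j>0,
\]
and this function satisfies \eqref{eq:cone}. Let $\Phi$ be given by Lemma \ref{lem:refine} on $T^{-1}U$, and put $\Psi:=\Phi\circ T^{-1}$. This function is locally convex. It is affine on the triangles of a graded partition whose edges are parallel to the $n_j$.

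Since $A^{sym}=\cos\alpha\,Id$, Proposition \ref{prop:resolvent} applies. We set
\[
u(x):=x+2\sin\alpha\,Jg(x).
\]
Then $|u-Mx|\le Cd_\Omega$ and $|D^2u|(\{d_\Omega>t\})\le C|\log t|$. On the preimages of the cells, edges and vertices, $\nabla u$ equals
\[
R_{2\alpha},\qquad Id+2\tan\alpha\,Jn_j\otimes n_j,\qquad Id,
\]
respectively. All of these matrices belong to $\K$.

\emph{Step 3: proof of (b).} The map $u$ satisfies the bounds \eqref{eq:bounds}. So the cut-off argument from the proof of Theorem \ref{thm:lin} gives the upper bound. For the lower bound we pass from a competitor $u$ to $u\circ M^{-1}$ on $M\Omega$, with the wells $\K M^{-1}$. This changes the energy by at most a constant factor, and the boundary datum becomes the identity. At the distinguished point, the new unit tangent $\tau'=M\tau/|M\tau|$ satisfies $|FM^{-1}\tau'|\ne1$ for all $F\in\K$. By continuity and compactness, Proposition \ref{prop:GRTZ}(ii) applies on a short arc around that point.
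\end{proof}

\end{document}
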